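\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{defn}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thrm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\oR}{\overline{\mathbf{R}}}
\newcommand{\oU}{\overline{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\br}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Bethe ansatz for twisted Yangians]
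{A short proof of the nested algebraic Bethe ansatz\\
for even twisted Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We present a short, self-contained proof of the theorem of Gerrard, MacKay and
Regelskis on the eigenvalues and Bethe equations of an open spin chain with
twisted Yangian symmetry $Y^\pm(\gl_{2n})$. We write down a rational function
of an auxiliary variable whose values at two points are the two sides of the
eigenvalue equation. The Bethe equations imply that this function has no poles,
so it is constant. No unwanted terms have to be computed, and the same argument
solves the residual $\gl_n$-symmetric chain.
\end{abstract}

\maketitle

\section{Introduction}

The algebraic Bethe ansatz \cite{STF} builds eigenvectors of a transfer matrix
by applying creation operators to a vacuum vector. It was extended to periodic
chains of higher rank in \cite{KuRs} and to open chains in \cite{Sk}. The usual
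way to verify the ansatz is to commute the transfer matrix through the creation
operators one at a time, to collect the unwanted terms, and to show that the
Bethe equations cancel them; see \cite{Fa} for rank one and \cite{MTV} for
$\gl_n$.

In this paper we consider open chains governed by the twisted Yangian
$Y^\pm(\gl_{2n})$ of Olshanskii \cite{Ol,MNO}, with arbitrary irreducible
finite-dimensional representations of $\gl_{2n}$ in the bulk and of $\so_{2n}$
or $\spl_{2n}$ at the boundary. Chains of this kind were first studied by the
analytic Bethe ansatz \cite{Do,ACDFR}. Gerrard, MacKay and Regelskis \cite{GMR}
constructed their Bethe vectors and found the eigenvalues and the Bethe
equations, in Theorems~4.3 and~4.4 of that paper. We give a new proof of these
two theorems.

The proof in \cite{GMR} follows the usual route, in the block form due to
Reshetikhin \cite{Rs2} and to de Vega and Karowski \cite{DVK}. It derives
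exchange relations for the blocks of the monodromy matrix, rewrites them for
creation operators, symmetrises them in the spectral parameter, and iterates.
It then identifies the unwanted terms with the help of the permutation symmetry
of the nested Bethe vector. Regelskis \cite{Rg} later treated even and odd
twisted Yangians together, starting from the same exchange relations. The block
method has also been applied to orthogonal and symplectic open chains \cite{GR}.

Our strategy is to interpolate between the two sides of the equation
$\tau(v)\Psi=\Lambda(v)\Psi$. The Bethe vector $\Psi$ is a matrix element of a
fused monodromy matrix, which satisfies a single reflection equation with
$S(w)$. In one side of that equation we replace $S(w)$ by an elementary matrix
function $G(w)$ that agrees with it at $w=v$ and $w=-v$. Taking a trace gives a
rational function $F(w)$ with
\[
F(\infty)=\tau(v)\,\Psi,\qquad F(v)=\Lambda(v)\,\Psi .
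\]
Two one-line residue computations show that $F$ has no poles when $\Lambda$ is
regular at the Bethe roots. Hence $F$ is constant. The argument treats all
excitations at once. It needs neither the $AB$ exchange relation, nor the form
of the unwanted terms, nor the symmetry of the Bethe vectors, nor any
irreducibility criterion.

Several ingredients are borrowed. The Bethe vectors, the vacuum sector and the
nested monodromy matrix are those of \cite{GMR}. That paper also remarks that
its creation operator is a fused operator, and expresses its unwanted terms
through residues of the nested transfer matrix. Fused products and their
reordering are standard \cite{MNO,Mo}, and Bethe vectors are written as traces
of such products in \cite{TV,GMR,Rg}. Bringing a chosen root to the first
position is a classical device \cite{Fa}, and reading the Bethe equations as a
cancellation of poles is the basis of the analytic Bethe ansatz \cite{Rs1}.
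What we add is the interpolation argument, which we have not found in the
literature. No result of \cite{GMR} is used. Its trace formula, a separate
statement that rewrites the same vectors, is not revisited here.

The paper is organised as follows. Section~\ref{sec:def} defines the model and
its vacuum sector. Section~\ref{sec:ex} contains the fused reflection equation,
the matrix $G(w)$ and the nested monodromy matrix. Section~\ref{sec:naba}
reduces the problem to $Y(\gl_n)$ and proves the main result,
Theorem~\ref{T:main}. Appendix~\ref{app} applies the same argument to
$Y(\gl_n)$.

\section{Definitions and preliminaries}\label{sec:def}

\subsection{Notation}

Let $e_i$ and $e_{ij}$ be the standard basis vectors and matrix units for
$\C^N$, and put $\bar\imath=N-i+1$. The transposition $t$ is given by
$e_{ij}^{\,t}=\theta_i\theta_j\,e_{\bar\jmath\,\bar\imath}$. In the orthogonal
case all $\theta_i=1$. In the symplectic case $N=2n$, and $\theta_i=-1$ for
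$i\le n$ and $\theta_i=1$ for $i>n$. In $\pm$ and $\mp$ the upper sign is the
orthogonal one. On $\C^n$ we use only the orthogonal transposition.

Subscripts indicate the tensor factors on which a matrix acts. The matrices
$P=\sum e_{ij}\ot e_{ji}$ and
$Q=\sum\theta_i\theta_j\,e_{ij}\ot e_{\bar\imath\,\bar\jmath}$ satisfy
\begin{equation}\label{PQ}
PQ=QP=\pm Q,\qquad QX_1=QX_2^t,\qquad X_1Q=X_2^tQ
\end{equation}
for any matrix $X$. Put $R(u)=I-u^{-1}P$ and $R^t(u)=I-u^{-1}Q$. Each auxiliary
space, with label $a$ say, carries a parameter $u_a$, and we abbreviate
\[
X_a=X_a(u_a),\qquad R_{ab}=R_{ab}(u_a-u_b),\qquad
R'_{ab}=R'_{ba}=R^t_{ab}(-u_a-u_b).
\]
The Yang--Baxter equation and its partial transpose then read
\begin{equation}\label{YB}
R_{ab}R_{ac}R_{bc}=R_{bc}R_{ac}R_{ab},\qquad
R_{ab}R'_{ac}R'_{bc}=R'_{bc}R'_{ac}R_{ab}.
\end{equation}

\subsection{The Yangian and the twisted Yangian}\label{sec:Y}

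\begin{defn}
A $Y(\gl_N)$-system of weight $(\nu_1(u),\dots,\nu_N(u))$ is a triple
$(H,T,\eta)$ of the following kind. The space $H$ is finite-dimensional, and
$T(u)=(t_{ij}(u))$ is an $N\times N$ matrix of rational $\End(H)$-valued
functions with $R_{ab}T_aT_b=T_bT_aR_{ab}$, that is,
\begin{equation}\label{tt}
(u-v)\,[t_{ij}(u),t_{kl}(v)]=t_{kj}(u)\,t_{il}(v)-t_{kj}(v)\,t_{il}(u).
\end{equation}
The nonzero vector $\eta\in H$ satisfies $t_{ij}(u)\eta=0$ for $i>j$ and
$t_{ii}(u)\eta=\nu_i(u)\eta$.
\end{defn}

The tensor product $(H\ot H',TT',\eta\ot\eta')$ of two systems is a system, and
the weights multiply. Let $L(\la)$ be the irreducible finite-dimensional
$\gl_N$-module of highest weight $\la$, and let $E_{ij}$ be the generators of
$\gl_N$. The Lax operator $\cL(u-c)$, where
$\cL(u)=I-u^{-1}\sum e_{ij}\ot E_{ji}$, and the highest vector make $L(\la)$ a
system with $\nu_i(u)=1-\la_i/(u-c)$. Two special cases have $H=\C^N$ and
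$\eta=e_1$:
\begin{equation}\label{vec}
\begin{aligned}
T(u)&=R(u-c), &&\text{of weight }\ \big(\tfrac{u-c-1}{u-c},1,\dots,1\big),\\
T(u)&=R^t(c-u), &&\text{of weight }\ \big(1,\dots,1,\tfrac{u-c+1}{u-c}\big).
\end{aligned}
\end{equation}

Now let $N=2n$ and fix $\rho,c_1,\dots,c_\ell\in\C$. Let $M(\mu)$ be the
irreducible finite-dimensional module of highest weight $\mu$ over $\so_{2n}$
or $\spl_{2n}$, the Lie algebra spanned by
$F_{ij}=E_{ij}-\theta_i\theta_jE_{\bar\jmath\,\bar\imath}$. The quantum space,
the monodromy matrix and the transfer matrix of the open chain are
\begin{gather*}
M=L(\la^{(1)})\ot\dots\ot L(\la^{(\ell)})\ot M(\mu),\\
S(u)=T(u)\,K(u)\,T^t(-u-\rho),\qquad \tau(u)=\tr S(u),
\end{gather*}
where $T(u)$ is the product of the bulk Lax operators $\cL(u-c_j)$,
$j=1,\dots,\ell$, and
\[
K(u)=I-\big(u+(\rho\pm1)/2\big)^{-1}\sum e_{ij}\ot F_{ji}.
\]
Let $\zeta\in M$ be the tensor product of the highest vectors. For
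$1\le k\le n$ put
\begin{gather}
\nu_k(u)=\frac{u+(\rho\pm1)/2-\mu_k}{u+(\rho\pm1)/2}\,
\prod_{j=1}^\ell\frac{u-c_j-\la^{(j)}_k}{u-c_j}\cdot
\frac{u+\rho+c_j+\la^{(j)}_{2n-k+1}}{u+\rho+c_j},\label{nu}\\
p(u)=1\pm\frac1{2u+\rho}.\notag
\end{gather}
Shifting all spectral parameters, Bethe roots and $c_j$ by $\rho/2$ removes
$\rho$ from every formula. \emph{We therefore set $\rho=0$, and restore it only
in Section~\ref{sec:res}.}

The space $M$ is a module over $Y^\pm(\gl_{2n})$ \cite[Chapter~2]{Mo}. This
means that $S$ satisfies the reflection equation and the symmetry relation,
\begin{gather}
R_{ab}S_aR'_{ab}S_b=S_bR'_{ab}S_aR_{ab},\label{RE}\\
p(-u)\,S(-u)=S^t(u)\mp\frac{S(u)}{2u}.\label{symm}
\end{gather}
By \eqref{symm}, if $S$ is regular at a point $z\ne0$, then $pS$ is regular at
both $z$ and $-z$.

\subsection{Block decomposition}

Write $\C^{2n}=U\oplus\oU$, where $U$ is spanned by $e_1,\dots,e_n$ and $\oU$
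by the remaining basis vectors. Let $\Pi$ be the projection onto $U$, and write
$S=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ accordingly. The
matrix $Q$ vanishes on $U\ot U$ and on $\oU\ot\oU$. Both $P$ and $Q$ preserve
the number of tensor factors that lie in $U$. The \emph{vacuum sector} is the
subspace $M^0\subset M$ annihilated by all entries of $C(u)$.

\begin{lemma}\label{L:vac}
The triple $(M^0,A,\zeta)$ is a $Y(\gl_n)$-system of weight \eqref{nu}.
\end{lemma}

\begin{proof}
On $U\ot U\ot M^0$ the relation \eqref{RE} becomes
$R_{ab}S_aA_b=S_bA_aR_{ab}$. Its component in $\oU\ot U$ is $C_aA_b=0$, so
$M^0$ is stable under $A$. Its component in $U\ot U$ is
$R_{ab}A_aA_b=A_bA_aR_{ab}$.

Write $\zeta=\eta\ot\xi$ with $\xi\in M(\mu)$. Then
\[
s_{ij}(u)\,\zeta=\sum_{a,b}\theta_b\theta_j\,
t_{ia}(u)\,t_{\bar\jmath\,\bar b}(-u)\,\eta\ot K_{ab}(u)\,\xi ,
\]
and only terms with $a\le b\le j$ contribute. Let $j\le n$. Then
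$\bar\jmath>a$, so $t_{\bar\jmath\,a}$ kills $\eta$, and by \eqref{tt} the
operators $t_{\bar\jmath\,\bar b}(-u)$ and $t_{ia}(u)$ commute on $\eta$. Hence
we also need $i\le a$. Thus $s_{ij}(u)\zeta=0$ for $i>j$. For $i=j$ the only
term is $a=b=j$, and it equals $\nu_j(u)\zeta$.
\end{proof}

\section{Exchange identities}\label{sec:ex}

We fix $m\ge0$ and complex numbers $\bm u=(u_1,\dots,u_m)$ such that
\begin{equation}\label{gen}
\begin{gathered}
u_1,\dots,u_m,-u_1,\dots,-u_m\ \text{ are distinct},\qquad u_i-u_j\ne1,\\
p(u_i)\ne0,\qquad S\ \text{ is regular at each }u_i .
\end{gathered}
\end{equation}
They are attached to copies of $\C^{2n}$ labelled $1,\dots,m$, whose tensor
product we call $W$. One more copy, labelled $0$, carries a variable $u_0=w$.

\subsection{The fused reflection equation}

Let $G(u)$ be a $2n\times2n$ matrix of rational $\End(M)$-valued functions. For
distinct labels $a_1,\dots,a_r$ define recursively
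\[
\br{a_1\dots a_r}_G=G_{a_1}R'_{a_1a_2}\cdots R'_{a_1a_r}\br{a_2\dots a_r}_S,
\]
the empty bracket being $I$. Thus $\br{\cdots}_S$ is the usual fused product of
$S$-matrices, and $\br{\cdots}_G$ has its first factor replaced by $G$.

\begin{lemma}\label{L:swap}
Let $Z_{ab}=\prod_{i=1}^r(R'_{ac_i}R'_{bc_i})\,\br{c_1\dots c_r}_S$. Then
\begin{equation}\label{first}
\begin{aligned}
&R_{ab}\br{a\,b\,c_1\dots c_r}_G-\br{b\,a\,c_1\dots c_r}_G\,R_{ab}\\
&\qquad=\big(R_{ab}G_aR'_{ab}S_b-G_bR'_{ab}S_aR_{ab}\big)\,Z_{ab}.
\end{aligned}
\end{equation}
If $G=S$, or if $a$ is not the first label, then
$R_{ab}\br{\dots a\,b\dots}_G=\br{\dots b\,a\dots}_G\,R_{ab}$.
\end{lemma}

\begin{proof}
We have $\br{a\,b\,c_1\dots c_r}_G=G_aR'_{ab}S_bZ_{ab}$, and
$Z_{ba}R_{ab}=R_{ab}Z_{ab}$ by \eqref{YB}. This gives \eqref{first}, whose
right side vanishes for $G=S$ by \eqref{RE}. If some labels $c$ precede $a$,
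first move $R_{ab}$ past each pair $R'_{ca}R'_{cb}$ using \eqref{YB}.
\end{proof}

Put
\[
\bS_G=\br{1\dots m}_G,\qquad \bS=\bS_S,\qquad
\bR=R_{10}\cdots R_{m0},\qquad \bR'=R'_{01}\cdots R'_{0m}.
\]
Of these, only $\bR$ and $\bR'$ depend on $w$. Their poles are at the points
$u_k$ and $-u_k$, respectively, and both tend to $I$ at infinity.

\begin{lemma}\label{L:key}
We have
\begin{equation}\label{fused}
\bR\,\bS\,\bR'S_0(w)=S_0(w)\,\bR'\,\bS\,\bR .
\end{equation}
If $m\ge1$ and $G$ satisfies \eqref{symm} and is regular at $u_1$, then
\begin{equation}\label{defect}
p(w)\,\big(\bR\,\bS_G\,\bR'S_0(w)-G_0(w)\,\bR'\,\bS\,\bR\big)
\end{equation}
is regular at $w=u_1$ and at $w=-u_1$.
\end{lemma}

\begin{proof}
We may assume $m\ge1$. Matrices in different spaces commute when one of them is
numerical, so $\bS_G\bR'S_0=\br{1\dots m\,0}_G$ and
$G_0\bR'\bS=\br{0\,1\dots m}_G$. Use Lemma~\ref{L:swap} to move the label $0$
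from the last place to the second, and then apply \eqref{first}. The difference
in \eqref{defect} becomes
\[
\Delta(w)\,Z_{10}R_{20}\cdots R_{m0},\qquad
\Delta(w)=R_{10}G_1R'_{01}S_0-G_0R'_{01}S_1R_{10}.
\]
For $G=S$ we have $\Delta=0$, which proves \eqref{fused}. In general the
factors to the right of $\Delta$ are regular at $u=u_1$ and at $-u$, and
$p\Delta$ has at most simple poles there. At $w=u$ the pole comes from
$R_{10}$, and the residue of $\Delta$ is
\[
P\,G_1(u)\,R'_{01}\,S_0(u)-G_0(u)\,R'_{01}\,S_1(u)\,P=0 .
\]
At $w=-u$ the pole comes from $R'_{01}$, and the residue of $p\Delta$ is
\[
R(2u)\,G_1(u)\,Q\cdot(pS)_0(-u)-(pG)_0(-u)\cdot Q\,S_1(u)\,R(2u)=0,
\]
because \eqref{PQ} and \eqref{symm} give $R(2u)G_1(u)Q=(pG)_0(-u)\,Q$ and
$QS_1(u)R(2u)=Q\,(pS)_0(-u)$.
\end{proof}

\subsection{The interpolating matrix}

\begin{lemma}\label{L:G}
For generic $v\in\C$ there is a solution $G(w)$ of \eqref{symm} such that
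\begin{enumerate}
\item[(i)] $G(v)=S(v)$ and $G(-v)=S(-v)$;
\item[(ii)] $G$ is regular away from the zero of $p$, and $pG$ is regular apart
from at most a simple pole at $w=0$;
\item[(iii)] $2\tr(\Pi\,G(\infty))=\tau(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any matrix function can be written uniquely as $E(u)+O(u)/(2u\pm1)$ with
$E^t=E$ and $O^t=-O$. For such a function the two sides of \eqref{symm} are
\[
p(-u)E(-u)-\frac{O(-u)}{2u}\qquad\text{and}\qquad
p(-u)E(u)-\frac{O(u)}{2u}.
\]
So \eqref{symm} says precisely that $E$ and $O$ are even functions. Take the
functions $E$ and $O$ belonging to $S$, freeze them at $v$, and put
\[
G(w)=E(v)+\frac{O(v)}{2w\pm1}.
\]
Constants are even, so $G$ satisfies \eqref{symm}. Property (i) holds because
$E$ and $O$ are even, and (ii) because $p(w)/(2w\pm1)=1/(2w)$. Finally, the
trace is invariant under $t$ and $\Pi^t=I-\Pi$. Hence $\tr O(v)=0$ and
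$2\tr(\Pi E(v))=\tr E(v)=\tau(v)$.
\end{proof}

\subsection{The nested monodromy matrix}

The \emph{nested vacuum sector} is
\[
M'=\Hom(U^{\ot m},\oU{}^{\ot m})\ot M^0\subset\End(W)\ot M .
\]
We identify the matrix unit $e_{n+d,\,n+1-c}$ in the $k$-th factor of $\End(W)$
with $e_c\ot e_d$, in two copies of $\C^n$ labelled $\tilde k$ and $\hat k$.
Thus $M'\cong(\C^n)^{\ot2m}\ot M^0$. The \emph{nested monodromy matrix} is the
$n\times n$ matrix
\begin{equation}\label{nested}
T_0(w;\bm u)=\prod_{k=1}^mR^t_{0\tilde k}(u_k-w)\,
\prod_{k=1}^mR^t_{0\hat k}(-u_k-w)\;A_0(w).
\end{equation}
By \eqref{vec} and Lemma~\ref{L:vac}, this matrix and the vector
$e_1^{\ot2m}\ot\zeta$ make $M'$ a $Y(\gl_n)$-system of weight
\begin{equation}\label{wt}
\Big(\nu_1(w),\ \dots,\ \nu_{n-1}(w),\ \nu_n(w)\prod_{k=1}^m
\frac{w-u_k+1}{w-u_k}\cdot\frac{w+u_k+1}{w+u_k}\Big).
\end{equation}

\begin{lemma}\label{L:nested}
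For $\Phi\in M'$ we have
$\tr_0\big(\bR'S_0(w)\,\Phi\,\Pi_0\bR\big)=\big(\tr T(w;\bm u)\big)\Phi$.
\end{lemma}

\begin{proof}
The matrix $\bR$ commutes with the projection onto $U^{\ot(m+1)}$, so in
$\Phi\,\Pi_0\bR$ we may restrict each $R_{k0}$ to $U\ot U$. In particular, we
may insert $\Pi_0$ at the far left of the trace. Since $C$ kills $M^0$, we may
replace $S_0$ by $A_0$. On $U\ot\oU{}^{\ot m}$, any term of $\bR'$ that moves
the factor $0$ into $\oU$ leaves it there, and is then killed by $\Pi_0$. So we
may replace each $R'_{0k}$ by its diagonal block on $U\ot\oU$. This block is
$R^t_{0\hat k}(-u_k-w)$.

For $a,b\le n$, right multiplication by $e_{ba}$ in the $k$-th factor acts as
$e_{n+1-a,\,n+1-b}$ on the space $\tilde k$. So right multiplication by
$R_{k0}$ acts as $R^t_{0\tilde k}(u_k-w)$. Moving these factors to the front of
the trace over the space $0$ gives \eqref{nested}.
\end{proof}

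\section{Nested algebraic Bethe ansatz for
\texorpdfstring{$Y^\pm(\gl_{2n})$}{the twisted Yangian}}\label{sec:naba}

\subsection{Reduction to the nested system}

For $\Phi\in M'$ put
\begin{equation}\label{Psi}
\Psi=\tr_W(\bS\,\Phi)\in M .
\end{equation}

\begin{rmk}
Only the block of $\bS$ mapping $\oU{}^{\ot m}$ to $U^{\ot m}$ enters
\eqref{Psi}. Counting the factors in $U$ shows that each $S_k$ contributes its
block $B_k$. As in Lemma~\ref{L:nested}, each $R'_{jk}$ then contributes its
diagonal block $R^t_{jk}=R^t_{jk}(-u_j-u_k)$. The result is
$\prod_{k=1}^m(R^t_{1k}\cdots R^t_{k-1,k}B_k)$. Under our identification of
$M'$, the entries of this matrix form the creation operator of
\cite[Definition~3.5]{GMR}. So \eqref{Psi} is the Bethe vector of that paper.
\end{rmk}

\begin{prop}\label{P:top}
Assume \eqref{gen}. Suppose that $\Phi\in M'$ satisfies
$(\tr T(w;\bm u))\,\Phi=\Gamma(w)\,\Phi$ for a rational function $\Gamma$, and
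that
\[
\Lambda(w)=p(w)\,\Gamma(w)+p(-w)\,\Gamma(-w)
\]
is regular at $u_1,\dots,u_m$. Then $\tau(v)\Psi=\Lambda(v)\Psi$.
\end{prop}

\begin{proof}
Both sides are rational in $v$, so we may take $v$ generic. With $G$ as in
Lemma~\ref{L:G}, define
\[
f(w)=p(w)\,\tr_{0,W}\big(\Pi_0\,G_0(w)\,\bR'\,\bS\,\bR\,\Phi\big),\qquad
F(w)=f(w)+f(-w).
\]
The numerical matrix $\Pi_0\bR$ can be moved cyclically under the trace. So
Lemma~\ref{L:nested} gives, for every $X\in\End(W)\ot\End(M)$,
\begin{equation}\label{X}
\tr_{0,W}\big(\Pi_0\,\bR\,X\,\bR'S_0(w)\,\Phi\big)=\Gamma(w)\,\tr_W(X\Phi).
\end{equation}
Lemma~\ref{L:G}(iii) gives $F(\infty)=\tau(v)\Psi$. Lemma~\ref{L:G}(i),
together with \eqref{fused} and \eqref{X} for $X=\bS$, gives
$F(v)=\Lambda(v)\Psi$. It remains to show that $F$ has no poles, since it is
then constant.

By Lemma~\ref{L:G}(ii), the possible poles are a simple one at $0$ and the
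points $u_k$ and $-u_k$. As $F$ is even, it is regular at $0$, and it suffices
to consider the points $u_k$. By Lemma~\ref{L:key} and \eqref{X} for $X=\bS_G$,
the function $f(w)-p(w)\Gamma(w)\tr_W(\bS_G\Phi)$ is regular at $u_1$ and at
$-u_1$. Hence
\[
F(w)-\Lambda(w)\,\tr_W(\bS_G\Phi)
\]
is regular at $u_1$, and therefore so is $F$.

Finally, any label can be put first. By \eqref{YB} and Lemma~\ref{L:swap},
exchanging two adjacent labels $a,b$ in the list $1,\dots,m$ conjugates each of
$\bR$, $\bR'$ and $\bS$ by $R_{ab}$, which is invertible by \eqref{gen}.
Conjugate $\Phi$ by $R_{ab}$ as well. Then $\Phi$ stays in $M'$ and $F$ is
unchanged. By Lemma~\ref{L:nested}, the hypothesis on $\Phi$ holds for the new
order with the same $\Gamma$. Thus $F$ is regular at every $u_k$.
\end{proof}

\subsection{Eigenvalues and Bethe equations}\label{sec:res}

We now restore $\rho$. The numbers $u_1,\dots,u_m$ are the roots of level $n$.
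For $1\le k<n$ choose $m^{(k)}\ge0$ and roots
$u^{(k)}_1,\dots,u^{(k)}_{m^{(k)}}$ of level $k$. Put
\[
q_0(v)=1,\qquad q_k(v)=\prod_{j=1}^{m^{(k)}}\big(v-u^{(k)}_j\big),\qquad
q_n(v)=\prod_{i=1}^m(v-u_i)(v+u_i+\rho).
\]
Let $(H^{(1)},T^{(1)},\eta^{(1)})$ be the $Y(\gl_n)$-system \eqref{nested} on
$M'$. For $k<n$, let $(H^{(k+1)},T^{(k+1)},\eta^{(k+1)})$ be the
$Y(\gl_{n-k})$-system that the nesting \eqref{A:nest} produces from the $k$-th
system and the roots of level $k$. Let $B^{(k)}$ be the first row of $T^{(k)}$
without its first entry. The \emph{Bethe vector} is
$\Psi=\tr_W(\bS\,\Phi^{(1)})$, where
\[
\Phi^{(n)}=\eta^{(n)},\qquad
\Phi^{(k)}=B^{(k)}_1\big(u^{(k)}_1\big)\cdots
B^{(k)}_{m^{(k)}}\big(u^{(k)}_{m^{(k)}}\big)\,\Phi^{(k+1)}\in H^{(k)} .
\]
We call the roots \emph{admissible} if
\begin{enumerate}
\item[(a)] no root is a pole of $S$, no root of level $k<n$ is a pole of
$T^{(k)}$, and $p(u_i)\ne0$ for all $i$;
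\item[(b)] each $q_k$ has simple zeros, and no two roots of one level differ
by $1$;
\item[(c)] for $k<n$, the polynomial $q_k$ is coprime to $q_{k+1}$ and to $q_n$.
\end{enumerate}
These conditions exclude finitely many hyperplanes. They make explicit the
non-degeneracy assumed in \cite{GMR}, where the formulas and their derivation
are singular on these hyperplanes. They imply \eqref{gen}.

\begin{thrm}[{\cite[Theorems 4.3 and 4.4]{GMR}}]\label{T:main}
Let the roots be admissible, and let $\nu_k$ be given by \eqref{nu}. Suppose
that every root $z$ of level $k<n$ satisfies
\begin{equation}\label{BE1}
\nu_k(z)\,\frac{q_{k-1}(z-1)}{q_{k-1}(z)}\,q_k(z+1)
+\nu_{k+1}(z)\,\frac{q_{k+1}(z+1)}{q_{k+1}(z)}\,q_k(z-1)=0,
\end{equation}
and that every root $z$ of level $n$ satisfies, with $\tilde z=-z-\rho$,
\begin{equation}\label{BE2}
(p\nu_n)(z)\,\frac{q_{n-1}(z-1)}{q_{n-1}(z)}\,q_n(z+1)
+(p\nu_n)(\tilde z)\,\frac{q_{n-1}(\tilde z-1)}{q_{n-1}(\tilde z)}\,
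q_n(z-1)=0 .
\end{equation}
Then $\tau(v)\Psi=\Lambda(v)\Psi$, where
\[
\Lambda(v)=\Big(1\pm\frac1{2v+\rho}\Big)\Gamma(v)
+\Big(1\mp\frac1{2v+\rho}\Big)\Gamma(-v-\rho)
\]
and
\[
\Gamma(v)=\sum_{k=1}^n\Gamma_k(v),\qquad
\Gamma_k(v)=\nu_k(v)\,\frac{q_{k-1}(v-1)}{q_{k-1}(v)}\cdot
\frac{q_k(v+1)}{q_k(v)} .
\]
\end{thrm}

\begin{proof}
Take $\rho=0$. Let $z$ be a root of level $k<n$. The left side of \eqref{BE1},
divided by $q_k'(z)$, is the residue of $\Gamma_k+\Gamma_{k+1}$ at its at most
simple pole $z$. So this pair is regular at $z$. If $z$ is also a root at other
levels, then by (c) these levels are below $n$ and pairwise non-adjacent, and
each gives a separate regular pair. Hence $\Gamma_k+\dots+\Gamma_n$ is regular
at the roots of level $k$.

By \eqref{wt} and \eqref{A:wt}, the first component of the weight of the $k$-th
system is $\nu_k(v)\,q_{k-1}(v-1)/q_{k-1}(v)$ for $k<n$, and $\Gamma_n(v)$ for
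$k=n$. The matrix $T^{(n)}$ has size one, so
$\tr T^{(n)}(v)\,\Phi^{(n)}=\Gamma_n(v)\,\Phi^{(n)}$. Proposition~\ref{P:gl}
and descending induction on $k$ now give
\[
\tr T^{(k)}(v)\,\Phi^{(k)}=\big(\Gamma_k(v)+\dots+\Gamma_n(v)\big)\,\Phi^{(k)} .
\]
In particular, $\Phi^{(1)}$ has eigenvalue $\Gamma$.

Let $z$ be a root of level $n$. The functions $p\nu_k$ are regular at $z$ and
$-z$, because $pS$ is. So only $\Gamma_n$ contributes to the pole of $\Lambda$
at $z$, which is at most simple. Since $q_n$ is even, the residue is the left
side of \eqref{BE2} divided by $q_n'(z)$, and it vanishes.
Proposition~\ref{P:top} completes the proof.
\end{proof}

\begin{rmk}
Written as ratios, \eqref{BE1} are the $Y(\gl_n)$ Bethe equations for the
weight \eqref{wt}. For $z=u_i$ we have
\begin{align*}
q_n(z+1)&=(2z+\rho+1)\prod_{j\ne i}(z-u_j+1)(z+u_j+\rho+1),\\
q_n(z-1)&=-(2z+\rho-1)\prod_{j\ne i}(z-u_j-1)(z+u_j+\rho-1).
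\end{align*}
Substituting these and \eqref{nu} into \eqref{BE2} gives the form stated in
\cite[Theorem~4.4]{GMR}:
\begin{align*}
&\frac{z+(\rho-1)/2}{z+(\rho+1)/2}\cdot
\frac{z+(\rho\mp1)/2+\mu_n}{z+(\rho\pm1)/2-\mu_n}\,
\prod_{j\ne i}\frac{z-u_j-1}{z-u_j+1}\cdot\frac{z+u_j+\rho-1}{z+u_j+\rho+1}\\
&\qquad=\prod_{j=1}^\ell\frac{z-c_j-\la^{(j)}_n}{z-c_j-\la^{(j)}_{n+1}}\cdot
\frac{z+\rho+c_j+\la^{(j)}_{n+1}}{z+\rho+c_j+\la^{(j)}_n}\\
&\qquad\qquad\times\prod_{j=1}^{m^{(n-1)}}
\frac{z+\rho+u^{(n-1)}_j}{z+\rho+u^{(n-1)}_j+1}\cdot
\frac{z-u^{(n-1)}_j-1}{z-u^{(n-1)}_j}.
\end{align*}
\end{rmk}

\begin{rmk}
As in \cite{GMR}, the theorem does not assert that $\Psi\ne0$. Suppose that
$\Psi\ne0$, that the numbers $z$ and $-z-\rho$ are all distinct as $z$ runs
over the roots of all levels, and that no root is a zero of $p$. Then the Bethe
equations are also necessary. Indeed, $\tau(v)\Psi=\Lambda(v)\Psi$ forces
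$\Lambda$ to be regular at every root, and its residues are nonzero multiples
of the left sides of \eqref{BE1} and \eqref{BE2}.
\end{rmk}

\appendix

\section{Nested algebraic Bethe ansatz for
\texorpdfstring{$Y(\gl_n)$}{the Yangian}}\label{app}

We prove the nesting step of Kulish and Reshetikhin \cite{KuRs} by the method
of Proposition~\ref{P:top}. Here the interpolating matrix is a constant.

Let $(H,T,\eta)$ be any $Y(\gl_N)$-system with $N\ge2$, of weight
$(\nu_1,\dots,\nu_N)$. In this appendix $U=\C e_1$, the space $\oU$ is spanned
by $e_2,\dots,e_N$, and $\Pi=e_{11}$. Put $B=(t_{12},\dots,t_{1N})$ and
$D=(t_{ij})_{i,j\ge2}$. Let $H^0$ be the smallest subspace that contains $\eta$
and is stable under the entries of $D$. Then $(H^0,D,\eta)$ is a
$Y(\gl_{N-1})$-system. Moreover,
\[
t_{k1}(v)\,x=\delta_{k1}\,\nu_1(v)\,x\qquad\text{for all }x\in H^0
\text{ and all }k.
\]
Indeed, this holds for $x=\eta$. If it holds for $x$, then \eqref{tt} gives
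$[t_{ij}(u),t_{k1}(v)]\,x=0$ for $i\ge2$, so it holds for $t_{ij}(u)\,x$.

Given roots $u_1,\dots,u_m$, put $q(w)=\prod_k(w-u_k)$ and $u_0=w$. The nested
system is
\begin{equation}\label{A:nest}
H'=\oU{}^{\ot m}\ot H^0,\qquad T'_0(w)=D_0(w)\,R_{0m}\cdots R_{01},\qquad
\eta'=e_2^{\ot m}\ot\eta,
\end{equation}
with the $R$-matrices restricted to $\oU\ot\oU$. By \eqref{vec} its weight is
\begin{equation}\label{A:wt}
\Big(\nu_2(w)\,\frac{q(w-1)}{q(w)},\ \nu_3(w),\ \dots,\ \nu_N(w)\Big).
\end{equation}

\begin{prop}\label{P:gl}
Let $u_1,\dots,u_m$ be distinct regular points of $T$, no two of which differ
by $1$. Suppose that $\Phi\in H'$ satisfies
$\tr T'(w)\,\Phi=\Gamma'(w)\,\Phi$, and that
\[
\Gamma(w)=\nu_1(w)\,\frac{q(w+1)}{q(w)}+\Gamma'(w)
\]
is regular at $u_1,\dots,u_m$. Then $\Psi=B_1(u_1)\cdots B_m(u_m)\,\Phi$
satisfies $\tr T(v)\,\Psi=\Gamma(v)\,\Psi$.
\end{prop}

\begin{proof}
The case $m=0$ is immediate, so let $m\ge1$. Regard $\Phi$ as an element of
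$\Hom(U^{\ot m},\oU{}^{\ot m})\ot H^0$, and let $W=(\C^N)^{\ot m}$. Put
\begin{gather*}
\bT_G=G_1T_2\cdots T_m,\qquad \bT=T_1\cdots T_m,\\
\bR=R_{10}\cdots R_{m0},\qquad \oR=R_{0m}\cdots R_{01},
\end{gather*}
so that $\Psi=\tr_W(\bT\Phi)$. We have
$\Phi\,\Pi_0\bR=\Phi\,\Pi_0\,q(w+1)/q(w)$, and $\oR$ preserves
$\oU{}^{\ot(m+1)}$. Hence, for every $X\in\End(W)\ot\End(H)$,
\begin{equation}\label{A:X}
\tr_{0,W}\Big(\big(\Pi_0\,\bR\,X\,T_0+(I-\Pi_0)\,X\,T_0\,\oR\big)\Phi\Big)
=\Gamma(w)\,\tr_W(X\Phi).
\end{equation}
The RTT relations between the label $0$ and the labels $2,\dots,m$ give, for
any matrix function $G$,
\begin{align*}
\bR\,\bT_G\,T_0-G_0\,\bT\,\bR
&=\big(R_{10}G_1T_0-G_0T_1R_{10}\big)\,T_2\cdots T_m\,R_{20}\cdots R_{m0},\\
\bT_G\,T_0\,\oR-\oR\,G_0\,\bT
&=R_{0m}\cdots R_{02}\,\big(G_1T_0R_{01}-R_{01}G_0T_1\big)\,T_2\cdots T_m .
\end{align*}
Both differences vanish for $G=T$. Both are regular at $w=u_1$ when $G$ is
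constant, since $PG_1T_0(u_1)=G_0T_1(u_1)P$ and $G_1T_0(u_1)P=PG_0T_1(u_1)$.

Fix a generic $v$, take the constant matrix $G=T(v)$, and define
\[
F(w)=\tr_{0,W}\Big(\big(\Pi_0\,G_0\,\bT\,\bR
+(I-\Pi_0)\,\oR\,G_0\,\bT\big)\Phi\Big).
\]
Then $F(\infty)=\tr T(v)\,\Psi$. At $w=v$ we have $G_0=T_0$, so the two
identities for $G=T$ and \eqref{A:X} give $F(v)=\Gamma(v)\Psi$. The only
possible poles of $F$ are the points $u_k$. The two identities for constant $G$
and \eqref{A:X} show that $F(w)-\Gamma(w)\tr_W(\bT_G\Phi)$ is regular at $u_1$,
so $F$ is regular there.

Exchanging adjacent labels $a,b$ conjugates $\bT$, $\bR$ and $\oR$ by the
invertible matrix $R_{ab}$. Conjugating $\Phi$ as well preserves both $F$ and
the hypothesis on $\Phi$. So $F$ is regular at every $u_k$. It is therefore
constant, and $F(\infty)=F(v)$.
\end{proof}

\begin{thebibliography}{ACDFR}

\bibitem[ACDFR]{ACDFR}
D.~Arnaudon, N.~Cramp\'e, A.~Doikou, L.~Frappat and E.~Ragoucy,
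\emph{Analytical Bethe ansatz for open spin chains with soliton non-preserving
boundary conditions}, Int. J. Mod. Phys. A \textbf{21} (2006), 1537--1554.

\bibitem[DVK]{DVK}
H.~J.~de Vega and M.~Karowski,
\emph{Exact Bethe ansatz solution of $O(2N)$ symmetric theories},
Nucl. Phys. B \textbf{280} (1987), 225--254.

\bibitem[Do]{Do}
A.~Doikou,
\emph{Quantum spin chain with ``soliton non-preserving'' boundary conditions},
J. Phys. A \textbf{33} (2000), 8797--8808.

\bibitem[Fa]{Fa}
L.~D.~Faddeev,
\emph{How algebraic Bethe ansatz works for integrable model},
Les Houches lectures, arXiv:hep-th/9605187.

\bibitem[GMR]{GMR}
A.~Gerrard, N.~MacKay and V.~Regelskis,
\emph{Nested algebraic Bethe ansatz for open spin chains with even twisted
Yangian symmetry}, Ann. Henri Poincar\'e \textbf{20} (2019), 339--392,
arXiv:1710.08409.

\bibitem[GR]{GR}
A.~Gerrard and V.~Regelskis,
\emph{Nested algebraic Bethe ansatz for orthogonal and symplectic open spin
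chains}, Nucl. Phys. B \textbf{952} (2020), 114909.

\bibitem[KuRs]{KuRs}
P.~P.~Kulish and N.~Yu.~Reshetikhin,
\emph{Diagonalisation of $GL(N)$ invariant transfer matrices and quantum
$N$-wave system (Lee model)}, J. Phys. A \textbf{16} (1983), L591--L596.

\bibitem[Mo]{Mo}
A.~Molev, \emph{Yangians and classical Lie algebras},
Math. Surveys Monogr. \textbf{143}, Amer. Math. Soc., 2007.

\bibitem[MNO]{MNO}
A.~Molev, M.~Nazarov and G.~Olshanskii,
\emph{Yangians and classical Lie algebras},
Russian Math. Surveys \textbf{51} (1996), 205--282.

\bibitem[MTV]{MTV}
E.~Mukhin, V.~Tarasov and A.~Varchenko,
\emph{Bethe eigenvectors of higher transfer matrices},
J. Stat. Mech. (2006), P08002.

\bibitem[Ol]{Ol}
G.~Olshanskii,
\emph{Twisted Yangians and infinite-dimensional classical Lie algebras},
in: Quantum Groups, Lecture Notes in Math. \textbf{1510}, Springer, 1992,
104--119.

\bibitem[Rg]{Rg}
V.~Regelskis,
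\emph{Bethe vectors and recurrence relations for twisted Yangian based models},
SciPost Phys. \textbf{17} (2024), 126, arXiv:2302.11842.

\bibitem[Rs1]{Rs1}
N.~Yu.~Reshetikhin,
\emph{A method of functional equations in the theory of exactly solvable
quantum systems}, Lett. Math. Phys. \textbf{7} (1983), 205--213.

\bibitem[Rs2]{Rs2}
N.~Yu.~Reshetikhin,
\emph{Integrable models of quantum one-dimensional magnets with $O(n)$ and
$Sp(2k)$ symmetry}, Theor. Math. Phys. \textbf{63} (1985), 555--569.

\bibitem[Sk]{Sk}
E.~K.~Sklyanin,
\emph{Boundary conditions for integrable quantum systems},
J. Phys. A \textbf{21} (1988), 2375--2389.

\bibitem[STF]{STF}
E.~K.~Sklyanin, L.~A.~Takhtadzhyan and L.~D.~Faddeev,
\emph{Quantum inverse problem method.~I},
Theor. Math. Phys. \textbf{40} (1979), 688--706.

\bibitem[TV]{TV}
V.~Tarasov and A.~Varchenko,
\emph{Combinatorial formulae for nested Bethe vectors},
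SIGMA \textbf{9} (2013), 048.

\end{thebibliography}

\end{document}
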